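# A short proof of the implication theorem for matrix properties of finitely complete categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoefnagel, Jacqmin and Janelidze gave a criterion, and an algorithm, for deciding when a conjunction of matrix properties of finitely complete categories implies another one. We give a short proof of the full result, including the degenerate cases, directly from the definitions. The key step regards a relation $B\subseteq K^p$ as a structure on its set of coordinates $\{1,\dots,p\}$, rather than on $K$. A set-theoretic counterexample then becomes, unchanged, an internal relation in a suitable category.

## 1. Previous work and what is new

Matrix properties, due to Z. Janelidze [6, 7], include the properties of being a Mal'tsev, a majority or an arithmetical category. Their implication problem was solved by Hoefnagel, Jacqmin and Janelidze [5, Theorem 3.3, Corollary 3.5 and the algorithm that follows].

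The hard direction is to produce a counterexample category when the algorithm answers "no". Building on Weighill [8] and Hoefnagel [2], the proof in [5] does this in four stages.

1. It characterises "$S$-injective objects" by universal epi-factorisations (Theorem 2.2).
2. It proves a maximality theorem for the subcategory of these objects, given enough injectives (Theorem 3.1).
3. It computes the $S$-injective objects among sets with an $n$-ary relation (Lemma 3.2).
4. It shows that they form a reflective subcategory, in order to obtain colimits.

This is the simplest earlier proof that I know of. The pointed version [3] adapts the same machinery. The characterisation by partial terms in [4] uses the algorithms of [3, 5] as an ingredient.

**What is new** here is the proof, and specifically the realisation lemma (Lemma 2). Its single explicit construction replaces all four stages, and it also gives one half of the characterisation of trivial matrices. No injective objects, factorisation systems or reflections are needed, and no result about matrix properties is assumed.

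The notions of sharp relation and functional matrix come from [5]. The idea of looking for examples among duals of concrete categories comes from [2, 5, 8]. The "spaces" used below are a variant of Diers' affine sets [1], with partial operations in place of total ones. Lemma 1 is known, being a combination of [6, Theorem 2.4] and [7, Proposition 1.7]. We reprove it with one pullback.

## 2. Definitions and statement

Write $[n]=\{1,\dots,n\}$ and $\underline k=\{0,\dots,k-1\}$, and regard $n$-tuples as functions on $[n]$. A *matrix* $M$ has $n\ge1$ rows, $m\ge0$ columns and entries $M_{ij}\in\underline k$, where $k\ge 1$. It is *empty* if $m=0$. Its columns are $M_1,\dots,M_m\colon[n]\to\underline k$, and $\mathbf 0$ denotes the zero column.

**Closed relations.** A relation $B\subseteq K^n$ on a set $K$ is *$M$-closed* if, for every function $x\colon\underline k\to K$,
$$xM_1,\dots,xM_m\in B\quad\Longrightarrow\quad x\mathbf 0\in B.$$
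An *internal relation* on an object $C$ of a category $\mathbb C$ is a jointly monic family $r_1,\dots,r_p\colon R\to C$. For each object $X$ it gives an ordinary relation
$$R(X)=\{(r_1u,\dots,r_pu)\mid u\colon X\to R\}\subseteq\mathbb C(X,C)^p.$$
The category *has $M$-closed relations* if $R(X)$ is $M$-closed for every $n$-ary internal relation $R$ and every $X$.

For a set $S$ of matrices, $\mathsf{mclex}\,S$ is the collection of finitely complete categories that have $M$-closed relations for all $M\in S$. Write $S\Rightarrow N$ for $\mathsf{mclex}\,S\subseteq\mathsf{mclex}\{N\}$. Thus $\mathsf{mclex}\,S\subseteq\mathsf{mclex}\,U$ means that $S\Rightarrow N$ for all $N\in U$. A matrix $M$ is *trivial* if every category in $\mathsf{mclex}\{M\}$ is a preorder.

**Sharp relations.** For elements of a set $K$, write
$$a_1,\dots,a_m\vdash_M b$$
if there are a row $i$ and a function $f\colon\underline k\to K$ such that $a_j=f(M_{ij})$ for all $j$, and $b=f(0)$. For functions $I\to K$, write $u_1,\dots,u_m\vdash_M v$ if this holds at each point of $I$. The row and the function $f$ may vary from point to point.

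A set $B\subseteq K^I$ is *$S$-sharp* if, for all $M\in S$,
$$u_1,\dots,u_m\in B\ \text{ and }\ u_1,\dots,u_m\vdash_M v\quad\Longrightarrow\quad v\in B.$$
For $I=[p]$ this is the notion of [5]. There, an instance of $\vdash_M$ is called a row-wise interpretation of a matrix whose rows are rows of $M$.

The relation $\vdash_M$ is preserved by composing with a fixed function on either side. Hence:

> $(*)$ $S$-sharp sets are stable under intersections, and under inverse images along maps of the form $u\mapsto gu$ or $u\mapsto uh$.

For a matrix $N$ with $n$ rows and entries in $\underline k$, let $\mathsf{col}^S(N)$ be the least $S$-sharp subset of $\underline k^{\,n}$ containing the columns of $N$.

Call $M$ *functional* if, in every set, $a_1,\dots,a_m\vdash_M b$ and $a_1,\dots,a_m\vdash_M c$ imply $b=c$. An empty matrix is not functional, since then $\vdash_M b$ holds for every $b$.

**Theorem** (Hoefnagel–Jacqmin–Janelidze). *Let $S$ be any set of matrices, and let $N$ be a matrix with $n$ rows.*

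**(A)** *Consider the following conditions.*

1. *$S\Rightarrow N$.*
2. *Every $S$-sharp $n$-ary relation on a set is $N$-closed.*
3. *$\mathbf 0\in\mathsf{col}^S(N)$.*

*Conditions (2) and (3) are equivalent, and they imply (1). If $S$ contains no trivial matrix, all three are equivalent.*

**(B)** *For a matrix $M$, the following are equivalent.*

1. *$M$ is not trivial.*
2. *$M$ is functional.*
3. *For any rows $i,i'$, possibly equal, there are linked columns $j,j'$ with $M_{ij}=0=M_{i'j'}$. Here "linked" is the equivalence relation on columns generated by having equal entries in row $i$ or in row $i'$.*

**(C)** *If $S$ contains an empty matrix, then $S\Rightarrow N$. If $S$ contains a trivial matrix and $N$ is non-empty, then $S\Rightarrow N$. If $N$ is empty and $S$ contains no empty matrix, then $S\not\Rightarrow N$.*

For finite $S$ and $U$, the theorem says that the algorithm of [5] correctly decides whether $\mathsf{mclex}\,S\subseteq\mathsf{mclex}\,U$:

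- **Step 0.** If $S$ contains an empty matrix, answer yes. Otherwise, if $U$ contains one, answer no.
- **Step 1.** If some matrix in $S$ fails condition (B)(3), answer yes.
- **Step 2.** For each $N\in U$, keep adjoining new columns that follow from existing ones by some $\vdash_M$ with $M\in S$. Answer yes exactly when $\mathbf 0$ is obtained for every $N$.

Step 2 computes $\mathsf{col}^S(N)$. It terminates because there are only $k^n$ possible columns and finitely many instances of each rule.

## 3. Two lemmas

**Lemma 1.** *If $\mathbb C\in\mathsf{mclex}\,S$, then $R(X)$ is $S$-sharp for every internal relation $R\rightarrowtail C^p$ and every object $X$.*

*Proof.* Let $M\in S$ have $n$ rows, and suppose that $u_1,\dots,u_m\vdash_M v$ with all $u_j\in R(X)$. For each $t\in[p]$, choose a row $i(t)$ and a function $f_t\colon\underline k\to\mathbb C(X,C)$ such that
$$u_j(t)=f_t(M_{i(t)j}),\qquad v(t)=f_t(0).$$
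Put $D=C^p$. For $s\in\underline k$, let $x_s=(f_1(s),\dots,f_p(s))\colon X\to D$. Let $g\colon D^n\to C^p$ be the morphism whose $t$-th component is the $t$-th coordinate of the $i(t)$-th factor. Then
$$g\circ(x_{M_{1j}},\dots,x_{M_{nj}})=u_j,\qquad g\circ(x_0,\dots,x_0)=v.$$
The pullback $R'$ of $R$ along $g$ is an $n$-ary relation on $D$. By the first equation, $(x_{M_{1j}},\dots,x_{M_{nj}})\in R'(X)$ for each $j$. Since $R'(X)$ is $M$-closed, it contains $(x_0,\dots,x_0)$. By the second equation, $v\in R(X)$. ∎

The next lemma is a converse: sharpness is the only restriction on the relations $R(X)$.

**Lemma 2 (realisation).** *Let $S$ be a set of functional matrices and $K$ a set. There is a category $\mathbb C\in\mathsf{mclex}\,S$, with objects $X,C$ and an identification $\mathbb C(X,C)=K$, such that every $S$-sharp relation $B\subseteq K^p$ equals $R(X)$ for some internal relation $R$ on $C$.*

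*Proof.* A *space* is a set $P$ together with an $S$-sharp set of functions $\mathcal O_P\subseteq K^P$. A *map* $f\colon P\to Q$ of spaces is a function such that $\varphi f\in\mathcal O_P$ for all $\varphi\in\mathcal O_Q$. Let $\mathbb C$ be the **dual** of the category of spaces and maps. All arrows in this proof are written in the direction of the underlying functions.

*The category $\mathbb C$ is finitely complete.* Given a finite diagram of spaces $P_d$, take its colimit $(e_d\colon P_d\to P)_d$ in sets, and put
$$\mathcal O_P=\{\varphi\in K^P\mid \varphi e_d\in\mathcal O_{P_d}\text{ for all }d\}.$$
This set is $S$-sharp by $(*)$. A function $f$ from $P$ to a space is a map exactly when every $fe_d$ is a map. So $P$ is the colimit in spaces.

*The category $\mathbb C$ has $M$-closed relations for each $M\in S$.* An $n$-ary internal relation in $\mathbb C$ is a jointly epic family of maps $r_1,\dots,r_n\colon P\to Q$.

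The images of the $r_i$ cover $Q$. Indeed, no matrix in $S$ is empty, so $(\{0,1\},\varnothing)$ is a space, and every function into it is a map. The characteristic function of the union of the images has the same composites with the $r_i$ as the constant function $1$, so the two are equal.

Now suppose we have maps $x_s\colon P\to Y$ for $s\in\underline k$, and maps $u_1,\dots,u_m\colon Q\to Y$, with $u_jr_i=x_{M_{ij}}$ for all $i,j$. We need a map $v\colon Q\to Y$ with $vr_i=x_0$ for all $i$. If $q=r_i(z)$, then row $i$ and the function $s\mapsto x_s(z)$ show that
$$u_1(q),\dots,u_m(q)\vdash_M x_0(z).$$
Since $M$ is functional, $x_0(z)$ depends only on $q$. So $v(r_i(z))=x_0(z)$ defines a function $v\colon Q\to Y$, and $u_1,\dots,u_m\vdash_M v$. For $\varphi\in\mathcal O_Y$ we then have
$$\varphi u_1,\dots,\varphi u_m\vdash_M\varphi v,$$
with all $\varphi u_j\in\mathcal O_Q$. Sharpness gives $\varphi v\in\mathcal O_Q$, so $v$ is a map.

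*Every sharp relation is realised.* Consider
$$X=(K,\{\mathrm{id}_K\}),\qquad C=(\{*\},K^{\{*\}}),\qquad R=([p],B).$$
Clearly $C$ and $R$ are spaces. So is $X$, because $a,\dots,a\vdash_M a$ always holds, and by functionality no other conclusion is possible.

The maps from any space $P$ to $X$ are exactly the elements of $\mathcal O_P$. Hence $\mathbb C(X,C)=K$ and $\mathbb C(X,R)=B$. The maps $r_t\colon C\to R$ given by $r_t(*)=t$ are jointly surjective, so they form an internal relation in $\mathbb C$. Finally,
$$R(X)=\{(u(1),\dots,u(p))\mid u\in B\}=B.\qquad∎$$

## 4. Proof of the theorem

**Proof of (B).** (2)⇒(1). Lemma 2, with $S=\{M\}$ and $K=\{0,1\}$, gives a category in $\mathsf{mclex}\{M\}$ with a two-element hom-set.

(1)⇒(2). Suppose that $a_1,\dots,a_m\vdash_M b$ and $a_1,\dots,a_m\vdash_M c$ in a set $K$, with $b\ne c$. Let $f,g\colon X\to C$ be morphisms in a category $\mathbb C\in\mathsf{mclex}\{M\}$. Choose $h\colon K\to\mathbb C(X,C)$ with $h(b)=f$ and $h(c)=g$. Then
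$$(ha_1,ha_1),\dots,(ha_m,ha_m)\vdash_M(f,g).$$
Lemma 1, applied to the diagonal $C\rightarrowtail C^2$, gives $f=g$. So $M$ is trivial.

(2)⇔(3). Functionality says that, for all rows $i,i'$ and all functions $f,f'\colon\underline k\to K$, the equations $f(M_{ij})=f'(M_{i'j})$ for $j\in[m]$ force $f(0)=f'(0)$. Form the bipartite graph on two copies of $\underline k$ in which column $j$ is an edge from $M_{ij}$ in the first copy to $M_{i'j}$ in the second. The equations say that the labelling $(f,f')$ of the vertices is constant on connected components. They therefore force $f(0)=f'(0)$ exactly when a path joins the two copies of $0$. This is condition (3).

**Proof of (A).** (2)⇒(3). Apply $N$-closedness to $B=\mathsf{col}^S(N)$ with $x=\mathrm{id}$.

(3)⇒(2). Let $B\subseteq K^n$ be $S$-sharp, and let $x\colon\underline k\to K$ satisfy $xN_j\in B$ for all $j$. The set $\{w\in\underline k^{\,n}\mid xw\in B\}$ contains the columns of $N$, and it is $S$-sharp by $(*)$. So it contains $\mathbf 0$.

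(2)⇒(1). This is Lemma 1.

(1)⇒(2), when $S$ contains no trivial matrix. By (B), all matrices in $S$ are functional. By Lemma 2, every $S$-sharp $n$-ary relation has the form $R(X)$ in some category of $\mathsf{mclex}\,S$. By (1), it is $N$-closed.

**Proof of (C).** If $M\in S$ is empty, then $\vdash_M\mathbf 0$. So $\mathbf 0\in\mathsf{col}^S(N)$, and $S\Rightarrow N$ by (A).

A preorder has $M$-closed relations for every non-empty $M$, because any $x\colon\underline k\to\mathbb C(X,C)$ is constant and so $xM_1=x\mathbf 0$. This gives the second assertion.

It also shows that the chain $\bot<\top$ lies in $\mathsf{mclex}\,S$ whenever $S$ contains no empty matrix. In this chain, the $n$-ary relation $R=\bot$ on $\top$ has $R(\top)=\varnothing$, whereas $\mathbb C(\top,\top)\neq\varnothing$. So $R(\top)$ is not $N$-closed when $N$ is empty. This gives the third assertion. ∎

**Remark (a single test category).** Theorem 3.4 of [5] records that the auxiliary category used there tests all matrices $N$ with a given number of rows. Our construction has a corresponding property. If $S$ contains no trivial matrix, the category of Lemma 2 with $K=\mathbb N$ has $N$-closed relations if and only if $S\Rightarrow N$, whatever the size of $N$.

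For the non-obvious direction, choose a retraction $\rho\colon\mathbb N\to\underline k$. The relation $\{w\in\mathbb N^n\mid\rho w\in\mathsf{col}^S(N)\}$ is $S$-sharp, so it is realised in this category and is therefore $N$-closed. It contains the columns of $N$, hence also $\mathbf 0$. Now (A) gives $S\Rightarrow N$.
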